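\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Ground states of non-self-adjoint Jacobi operators]{Almost-periodic ground states of non-self-adjoint Jacobi operators by a scalar contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
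We give a short, self-contained proof of the theorems of Liang, Wang and Zhou on almost-periodic ground states of non-self-adjoint Jacobi operators. One contraction for a scalar Riccati equation produces both the energy and the logarithmic increment of the ground state. The spectrum is then located by counting the diagonals of a band matrix. Neither the reducibility of cocycles nor the adjoint operator is used. The proof also allows larger perturbations and more frequencies.
\end{abstract}

\maketitle

\section{Introduction and Main result}

Consider the Jacobi operator
\begin{equation}\label{jacobi}
(\mathcal Lu)(n)=a(n)u(n+1)+b(n)u(n-1)+c(n)u(n),\qquad a,b>0,
\end{equation}
with bounded real coefficients. On a finite interval, or for periodic coefficients, the Perron--Frobenius theorem provides a principal eigenvalue with a positive eigenfunction. For almost periodic coefficients the problem no longer reduces to a finite matrix, and a positive almost periodic eigenfunction may fail to exist; see Rossi \cite{Rossi} for a discussion and counterexamples in the continuous setting. Here a sequence is \emph{almost periodic} if its translates form a relatively compact subset of $\ell^\infty(\Z)$. We write $\Sigma(\mathcal L)$ for the spectrum of $\mathcal L$ on $\ell^2(\Z)$, and use the terminology of \cite{LWZ}.

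\begin{Definition}
A positive almost periodic solution $p$ of $\mathcal Lp=E_0p$, $E_0\in\R$, is a \emph{ground state} if $E_0\in\Sigma(\mathcal L)$ and $\Re E\le E_0$ for all $E\in\Sigma(\mathcal L)$. The \emph{ground state energy} $E_0$ is \emph{simple} if every almost periodic solution of this equation is a multiple of $p$.
\end{Definition}

For differential operators, quasi-periodic ground states were constructed by Kozlov \cite{Kozlov} with a KAM scheme. For discrete Schr\"odinger operators, almost-periodic ones were obtained by Liang--Wang--Zhou--Zhou \cite{LWZZ} through reducibility. In both works the allowed size of the perturbation depends on the frequency. Liang--Wang--Zhou \cite{LWZ} discovered that this dependence disappears for the following operator of Hatano--Nelson type \cite{HN}, as soon as $g\neq0$:
\begin{equation}\label{model}
(\mathcal L^g_{W_1,W_2,V}u)(n)=A(n\omega)u(n+1)+B(n\omega)u(n-1)+V(n\omega)u(n).
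\end{equation}
Here $W_1,W_2,V\in C(\T^d,\R)$ with $\T=\R/\Z$ and $d\in\N_+\cup\{\infty\}$. As in \cite{LWZ}, it is assumed throughout that
\[
A:=\me^{-g}+W_1>0,\qquad B:=\me^{g}+W_2>0 .
\]
The purpose of this paper is to give an elementary proof of their three existence theorems. In each of them we use the threshold
\[
\kappa(g):=\frac{\sinh^2g}{32\cosh g}.
\]

The first and principal theorem treats one frequency and low regularity. Let $\|\cdot\|_0$ be the supremum norm. For $0<\gamma<1$, let $[\,\cdot\,]_\gamma$ be the $\gamma$-H\"older seminorm and put $\|f\|_{1,\gamma}=\|f\|_0+\|f'\|_0+[f']_\gamma$. Let $q_n$ be the denominators of the continued fraction convergents of $\omega\in\R\setminus\Q$. The set
\[
\mathcal P=\{\omega\in\R\setminus\Q:\ \zeta(\omega):=\lim_{n\to\infty}q_n^{1/n}\text{ exists and is finite}\}
\]
has full Lebesgue measure \cite{Khinchin}.

\begin{Theorem}\label{Main1}
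Let $g\ne0$ and $0<\gamma<1$, and let $W_1,W_2,V\in C^{1,\gamma}(\T,\R)$ satisfy
\[
\|W_1\|_{1,\gamma}+\|W_2\|_{1,\gamma}+\|V\|_{1,\gamma}\le\kappa(g).
\]
Let $\omega\in\mathcal P$, or more generally let $\omega$ be any irrational number with
\begin{equation}\label{arith}
\sum_{n\ge0}q_{n+1}\,q_n^{-1-\gamma}<\infty .
\end{equation}
Then $\mathcal L^g_{W_1,W_2,V}$ has a ground state $p(n)=P(n\omega)$ with $0<P\in C(\T,\R)$, and its ground state energy is simple.
\end{Theorem}

For continuous coefficients and an arbitrary frequency, the conclusion holds after a small change of the potential.

\begin{Theorem}\label{Main2}
Let $g\ne0$, $d\in\N_+$ and $\omega\in\R^d$, and let $W_1,W_2,V\in C(\T^d,\R)$ satisfy
\[
\|W_1\|_0+\|W_2\|_0+\|V\|_0\le\kappa(g).
\]
For every $\varepsilon>0$ there is $V'\in C(\T^d,\R)$ with $\|V'-V\|_0\le\varepsilon$ such that $\mathcal L^g_{W_1,W_2,V'}$ has a ground state $p(n)=P(n\omega)$ with $0<P\in C(\T^d,\R)$, and its ground state energy is simple.
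\end{Theorem}

The last theorem allows infinitely many frequencies. Put $\langle j\rangle=\max\{1,j\}$ and $\|x\|_\T=\operatorname{dist}(x,\Z)$. Let $\Z_*^\infty$ be the set of finitely supported integer sequences $k=(k_j)_{j\in\N}$, and let $|k|_1=\sum_j\langle j\rangle|k_j|$. Following Bourgain \cite{Bourgain}, for $0<\gamma<1$ and $\tau>1$ we denote by $DC_\infty(\gamma,\tau)$ the set of $\omega\in[1,2]^\N$ such that
\begin{equation}\label{DC}
\|k\cdot\omega\|_\T\ge\gamma\prod_{j\in\N}\bigl(1+\langle j\rangle^\tau|k_j|^\tau\bigr)^{-1}\qquad\text{for all }k\in\Z_*^\infty\setminus\{0\}.
\end{equation}
For $r>0$, let $\mathcal A_r$ be the space of $f\in C(\T^\infty,\R)$ with $|f|_r:=\sum_k|\hat f(k)|\me^{r|k|_1}<\infty$, where $\hat f(k)=\int f(\theta)\me^{-2\pi\mi k\cdot\theta}d\theta$.

\begin{Theorem}\label{Main3}
Let $g\ne0$, $r>0$ and $\omega\in DC_\infty(\gamma,\tau)$, and let $W_1,W_2,V\in\mathcal A_r$ satisfy
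\[
|W_1|_r+|W_2|_r+|V|_r\le\kappa(g).
\]
Then $\mathcal L^g_{W_1,W_2,V}$ has a ground state $p(n)=P(n\omega)$ with $P>0$ and $P\in\mathcal A_{r'}$ for all $0<r'<r$, and its ground state energy is simple.
\end{Theorem}

\begin{Remark}
Theorems 1.1--1.3 of \cite{LWZ} have the threshold $C_0\me^{-12|g|}g^6$ with an absolute constant $C_0$. Since
\[
32\,\kappa(g)\ge g^2\me^{-|g|}\ge g^6\me^{-12|g|},
\]
they follow from the theorems above with $C_0=1/32$. Under that smaller threshold the conditions $A,B>0$ hold automatically.
\end{Remark}

\subsection{The method and earlier work}

The proof in \cite{LWZ}, the only previous one known to us, runs as follows. The $\mathrm{GL}(2,\R)$ transfer cocycle is diagonalized for a whole interval of energies by a quantitative implicit function theorem. It is reduced to a constant by solving cohomological equations, and $E_0$ is selected by the intermediate value theorem. The construction is then repeated for the adjoint operator, and the two eigenfunctions are combined to obtain a divergence form to which the Lax--Milgram theorem applies. The continuous case needs a further iteration to bring a perturbed cocycle back to Jacobi form.

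We keep the central observation of \cite{LWZ}: for $g\ne0$ the problem is hyperbolic, so that small divisors enter only through a linear equation. The rest is replaced by two short arguments.
\begin{enumerate}
\item We solve directly for $f(\theta)=\log P(\theta)-\log P(\theta-\omega)$. It satisfies a scalar equation whose linear part is inverted by a geometric series. The energy is the constant that has to be subtracted to keep $f$ of mean zero, so it comes out of the same contraction (Proposition \ref{riccati}).
\item After adding a constant, $\mathcal L$ has nonnegative entries, and the eigenfunction bounds every entry of its $N$-th power. That power has only $2N+1$ diagonals, which gives the spectral radius (Proposition \ref{location}).
\end{enumerate}

The tools themselves are classical. Logarithmic (Riccati, or Hopf--Cole) variables have been used in almost periodic media by Lions--Souganidis \cite{LS} and Nadin--Rossi \cite{NR}, among others. The cohomological equation is also well understood. For H\"older data, \cite{LWZ} quotes Jak\v si\'c--Molchanov \cite{JM}; our proof combines R\"ussmann's square summation of small divisors \cite{Russmann} with the argument of Bernstein's theorem on absolutely convergent Fourier series \cite{Katznelson}. For infinitely many frequencies, a quantitative form of our estimate is in Montalto--Procesi \cite{MP}. The truncation in Proposition \ref{location} is Shnol's, and the Wronskian argument in Lemma \ref{simple} is standard (compare \cite{Rossi}). All these steps are proved below.

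\subsection{Structure of the paper}
Section \ref{prelim} fixes the function spaces and recalls two facts on continued fractions. The positive eigenfunction is constructed in Section \ref{construct}. In Section \ref{ground} we show that it is a ground state with simple energy, which completes the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Mean value and function spaces}
For $f\in C(\T^d,\R)$ put
\[
(Sf)(\theta)=f(\theta+\omega),\qquad M(f)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(n\omega).
\]
For the character $\me^{2\pi\mi k\cdot\theta}$ this limit is $1$ if $k\cdot\omega\in\Z$ and $0$ otherwise. By uniform approximation it exists for every $f$. Clearly $M(Sf)=M(f)$ and $|M(f)|\le\|f\|_0$. If $k\cdot\omega\notin\Z$ for all $k\neq0$, as in Theorems \ref{Main1} and \ref{Main3}, then $M(f)=\hat f(0)$.

Let $(\mathcal B,\|\cdot\|)$ be any of the Banach spaces $C^{1,\gamma}(\T,\R)$, $C(\T^d,\R)$, $\mathcal A_r$. In each of them $S$ is an invertible isometry, and
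\[
\|1\|=1,\qquad \|f\|_0\le\|f\|,\qquad \|fh\|\le\|f\|\,\|h\| .
\]
For $\mathcal A_r$ the product inequality follows from $|k+l|_1\le|k|_1+|l|_1$. For $C^{1,\gamma}$ it follows from the Leibniz rule and $[f]_\gamma\le\|f'\|_0\le[f']_\gamma$; the last inequality holds because $f'$ has a zero.

Put $\phi(x)=\me^x-1-x$. If $\|f\|,\|h\|\le\rho\le\frac12$, then $\|f^m-h^m\|\le m\rho^{m-1}\|f-h\|$. Summing the exponential series and using $\me^\rho\le2$, $\me^\rho-1\le2\rho$, we get
\begin{equation}\label{lip}
\|\me^f-\me^h\|\le2\|f-h\|,\qquad \|\phi(f)-\phi(h)\|\le2\rho\|f-h\| .
\end{equation}

\subsection{Continued fractions}
For irrational $\omega$ we have $q_0=1$ and, for all $n\geq0$ (see \cite{KhinchinBook}),
\begin{equation}\label{cf}
q_{n+2}\ge2q_n,\qquad \|k\omega\|_\T\ge\frac1{2q_{n+1}}\quad\text{for }0<|k|<q_{n+1}.
\end{equation}
If $\omega\in\mathcal P$, the first inequality gives $\zeta(\omega)\ge\sqrt2$, so $(q_{n+1}q_n^{-1-\gamma})^{1/n}\to\zeta(\omega)^{-\gamma}<1$. Thus every $\omega\in\mathcal P$ satisfies \eqref{arith}.

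\section{Construction of a positive eigenfunction}\label{construct}

\subsection{Criterion for a positive eigenfunction}

\begin{Lemma}\label{criterion}
Suppose that $f,y\in C(\T^d,\R)$ and $E_0\in\R$ satisfy
\begin{gather}
A\,\me^{Sf}+B\,\me^{-f}+V=E_0,\label{ric}\\
y(n\omega)-y((n-1)\omega)=f(n\omega)\qquad\text{for all }n\in\Z.\label{coho}
\end{gather}
Then $p(n)=\me^{y(n\omega)}$ solves $\mathcal L^g_{W_1,W_2,V}\,p=E_0p$.
\end{Lemma}

\begin{proof}
By \eqref{coho}, $p(n+1)=\me^{(Sf)(n\omega)}p(n)$ and $p(n-1)=\me^{-f(n\omega)}p(n)$. Evaluate \eqref{ric} at $n\omega$ and multiply by $p(n)$.
\end{proof}

\subsection{Solving the Riccati equation}
This step is the same in all three spaces and needs no condition on $\omega$.

\begin{Proposition}\label{riccati}
Let $g\ne0$, and let $W_1,W_2,V\in\mathcal B$ satisfy $\|W_1\|+\|W_2\|+\|V\|\le\kappa(g)$. Then \eqref{ric} has a solution $(f,E_0)\in\mathcal B\times\R$ with $M(f)=0$.
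\end{Proposition}

\begin{proof}
Put $s=\sinh|g|$ and $\rho=s/(16\cosh g)<1/16$, so that $\kappa(g)=s\rho/2$. The left side of \eqref{ric} equals $2\cosh g-\Lambda f+R(f)$, where
\[
\Lambda=\me^g-\me^{-g}S,\qquad R(f)=V+W_1\me^{Sf}+W_2\me^{-f}+\me^{-g}\phi(Sf)+\me^g\phi(-f).
\]
Write $\Lambda=\me^g(1-\me^{-2g}S)$ if $g>0$, and $\Lambda=-\me^{-g}S(1-\me^{2g}S^{-1})$ if $g<0$. The geometric series shows that $\Lambda$ is invertible on $\mathcal B$, with $\|\Lambda^{-1}\|\le1/(2s)$. Define
\[
\Phi(f)=\Lambda^{-1}\bigl(R(f)-M(R(f))\bigr).
\]
Since $\|u-M(u)\|\le2\|u\|$ for $u\in\mathcal B$, we have $\|\Phi(0)\|\le\kappa(g)/s=\rho/2$. For $\|f\|,\|h\|\le\rho$, \eqref{lip} gives
\[
\|\Phi(f)-\Phi(h)\|\le\frac{2\kappa(g)+4\rho\cosh g}{s}\,\|f-h\|=\Bigl(\rho+\frac14\Bigr)\|f-h\|\le\frac12\|f-h\| .
\]
Hence $\Phi$ is a contraction of the ball $\|f\|\le\rho$ into itself. Its fixed point satisfies $\Lambda f=R(f)-M(R(f))$, which is \eqref{ric} with $E_0=2\cosh g+M(R(f))$. Finally, $2\sinh g\cdot M(f)=M(\Lambda f)=0$.
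\end{proof}

\subsection{Solving the cohomological equation}
Given $f$ with $M(f)=0$, the natural candidate for \eqref{coho} is the real series
\begin{equation}\label{series}
y(\theta)=\sum_{k\cdot\omega\notin\Z}\frac{\hat f(k)}{1-\me^{-2\pi\mi k\cdot\omega}}\,\me^{2\pi\mi k\cdot\theta},
\qquad\text{where }|1-\me^{-2\pi\mi k\cdot\omega}|\ge4\|k\cdot\omega\|_\T .
\end{equation}
In the settings of Theorems \ref{Main1} and \ref{Main3}, only the term $k=0$ is omitted, and $\hat f(0)=0$. If the series converges absolutely, then $y-S^{-1}y$ and $f$ are continuous with the same Fourier coefficients, so \eqref{coho} holds.

\medskip\noindent\textbf{H\"older differentiable functions.}

\begin{Lemma}\label{holder}
If $f\in C^{1,\gamma}(\T,\R)$, $M(f)=0$ and $\omega$ satisfies \eqref{arith}, then \eqref{coho} has a solution $y\in C(\T,\R)$.
\end{Lemma}

\begin{proof}
By Parseval's identity for $f'(\cdot+t)-f'$,
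\[
\sum_k4\pi^2k^2|\hat f(k)|^2\,(2-2\cos2\pi kt)\le[f']_\gamma^2\,t^{2\gamma}\qquad(t>0).
\]
Average over $0<t<1/q_n$. For $|k|\ge q_n$ the average of $2-2\cos2\pi kt$ is at least $2-1/\pi>1$, so
\[
\sum_{|k|\ge q_n}|\hat f(k)|^2\le[f']_\gamma^2\,q_n^{-2-2\gamma}.
\]
By \eqref{cf}, the points $k\omega\in\T$, $0\le k<q_{n+1}$, are at distance at least $1/(2q_{n+1})$ from each other. The $j$-th of them on either side of $0$ is therefore at distance at least $j/(2q_{n+1})$ from $0$, and
\[
\sum_{0<|k|<q_{n+1}}\|k\omega\|_\T^{-2}\le4\sum_{j\ge1}\Bigl(\frac{2q_{n+1}}{j}\Bigr)^2\le36\,q_{n+1}^2 .
\]
The Cauchy--Schwarz inequality on each block $q_n\le|k|<q_{n+1}$ now gives
\[
\sum_{k\ne0}\frac{|\hat f(k)|}{\|k\omega\|_\T}\le6\,[f']_\gamma\sum_{n\ge0}q_{n+1}\,q_n^{-1-\gamma}<\infty .
\]
Thus \eqref{series} converges absolutely.
\end{proof}

\noindent\textbf{Trigonometric polynomials and arbitrary frequencies.}

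\begin{Lemma}\label{poly}
If $f$ is a real trigonometric polynomial on $\T^d$ with $M(f)=0$, then \eqref{coho} has a solution $y\in C(\T^d,\R)$ for any $\omega\in\R^d$.
\end{Lemma}

\begin{proof}
The sum \eqref{series} is finite, and $f-(y-S^{-1}y)=\sum_{k\cdot\omega\in\Z}\hat f(k)\me^{2\pi\mi k\cdot\theta}$. At $\theta=n\omega$ the right side equals $\sum_{k\cdot\omega\in\Z}\hat f(k)=M(f)=0$.
\end{proof}

\noindent\textbf{Analytic functions of infinitely many variables.}

\begin{Lemma}\label{analytic}
If $f\in\mathcal A_r$, $M(f)=0$ and $\omega\in DC_\infty(\gamma,\tau)$, then \eqref{coho} has a solution $y$ that belongs to $\mathcal A_{r'}$ for all $0<r'<r$.
\end{Lemma}

\begin{proof}
Let $\eta=r-r'$. Choose $K\ge1$ and $J\in\N_+$ such that the function $(1+x^\tau)\me^{-\eta x}$ is at most $K$ for $x\ge0$, and at most $1$ for $x\ge J$. It equals $1$ at $x=0$. Take $x=\langle j\rangle|k_j|$, and note that $0<x<J$ can occur only for $j<J$. Then \eqref{DC} yields $\|k\cdot\omega\|_\T^{-1}\le\gamma^{-1}K^J\me^{\eta|k|_1}$ for $k\neq 0$. Hence the series \eqref{series} satisfies $|y|_{r'}\le\gamma^{-1}K^J|f|_r$.
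\end{proof}

\subsection{The positive eigenfunction}

\begin{Corollary}\label{positive}
In each of Theorems \ref{Main1}--\ref{Main3}, the operator in the conclusion has an eigenfunction $p(n)=P(n\omega)$ with a real eigenvalue $E_0$, where $P>0$ has the stated regularity.
\end{Corollary}

\begin{proof}
Take $(f,E_0)$ from Proposition \ref{riccati}. For Theorems \ref{Main1} and \ref{Main3}, take $y$ from Lemma \ref{holder} or Lemma \ref{analytic}, put $P=\me^y$, and apply Lemma \ref{criterion}. In the second case $P\in\mathcal A_{r'}$ because $\mathcal A_{r'}$ is a Banach algebra.

For Theorem \ref{Main2}, approximate $f$ uniformly by a real trigonometric polynomial $h$. Since $M(f)=0$, we may subtract $M(h)$ and assume $M(h)=0$. Define
\[
V'=E_0-A\,\me^{Sh}-B\,\me^{-h}.
\]
By \eqref{ric}, $\|V'-V\|_0\le\varepsilon$ once $h$ is close enough to $f$. Now apply Lemmas \ref{poly} and \ref{criterion} with $(h,V')$ in place of $(f,V)$.
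\end{proof}

\section{Ground state of the Jacobi operator}\label{ground}

In this section $\mathcal L$ is any operator \eqref{jacobi}, and $p$ is a solution of
\begin{equation}\label{eigen}
\mathcal Lp=E_0p,\qquad E_0\in\R,\qquad 0<\inf p\le\sup p<\infty .
\end{equation}

\subsection{Location and simplicity of the energy}

\begin{Proposition}\label{location}
We have $E_0\in\Sigma(\mathcal L)$, and $\Re E<E_0$ for every other $E\in\Sigma(\mathcal L)$.
\end{Proposition}

\begin{proof}
Let $p_N$ equal $p$ on $[-N,N]$ and $0$ elsewhere. Then $(\mathcal L-E_0)p_N$ is supported on at most four sites and is bounded uniformly in $N$, whereas $\|p_N\|_{\ell^2}\to\infty$. So $E_0\in\Sigma(\mathcal L)$.

Put $\sigma=\sup|c|$, $T=\mathcal L+\sigma$ and $\lambda=E_0+\sigma$. The matrix $T$ has nonnegative entries and $Tp=\lambda p$, so $\lambda>0$. From $\sum_mT^N(n,m)p(m)=\lambda^Np(n)$ we get
\[
0\le T^N(n,m)\le K\lambda^N,\qquad K:=\sup p/\inf p .
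\]
Since $T$ is tridiagonal, $T^N$ has at most $2N+1$ nonzero diagonals. Each of them is a weighted shift of norm at most $K\lambda^N$ on $\ell^2(\Z)$. Therefore $\|T^N\|\le(2N+1)K\lambda^N$, and the spectral radius of $T$ is at most $\lambda$. Thus $\Sigma(\mathcal L)$ lies in the disc $|E+\sigma|\le E_0+\sigma$, whose unique rightmost point is $E_0$.
\end{proof}

\begin{Lemma}\label{simple}
If $p$ is almost periodic, then every almost periodic solution $u$ of $\mathcal Lu=E_0u$ is a multiple of $p$.
\end{Lemma}

\begin{proof}
We may assume that $u$ is real. Put $v=u/p$ and
\[
w(n)=p(n)u(n+1)-p(n+1)u(n)=p(n)p(n+1)\bigl(v(n+1)-v(n)\bigr).
\]
The equations for $u$ and $p$ give $a(n)w(n)=b(n)w(n-1)$. So the sign of $w(n)$ does not depend on $n$, and $v$ is monotone. Moreover $v$ is almost periodic, because $\inf p>0$. Hence $v(\cdot+m_j)$ converges uniformly for some $m_j\to+\infty$, and by monotonicity the limit is a constant $v_\infty$. Then $\|v-v_\infty\|_{\ell^\infty}=\|v(\cdot+m_j)-v_\infty\|_{\ell^\infty}\to0$, so $v$ is constant.
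\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{Main1}, \ref{Main2} and \ref{Main3}]
Let $p(n)=P(n\omega)$ and $E_0$ be given by Corollary \ref{positive}. Since $P$ is continuous and positive on a compact torus, $p$ is almost periodic and satisfies \eqref{eigen}. By Proposition \ref{location} it is a ground state, and by Lemma \ref{simple} the energy $E_0$ is simple.
\end{proof}

\end{document}
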